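\documentclass[amssymb,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact bounds on strong field gravitational lensing by hairy Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong lensing by hairy Kerr black holes, with deviation parameter $\alpha$ and primary hair $\ell_0$, has been compared with Kerr lensing numerically, for nearly critical equatorial rays. We obtain exact results that hold at every spin. For any Kerr-like metric with nonnegative energy density, the Kerr deflection angle minus the true one is an integral of the density against a positive kernel, for both prograde and retrograde light. At any inclination, every ray scattered by Kerr stays at least as far from the hairy black hole. For the exponential hair, with $\alpha\le4.9$ and the strong energy condition on the equator, each equatorial image is unique, and its position and time delay decrease with $\alpha$ and increase with $\ell_0$. We also find a combination of the lensing coefficients $\bar a$ and $u_m$ that vanishes for every Kerr black hole and is positive for the hairy ones, so that no choice of mass, spin and distance can imitate the hair. Finally, the hair moves the shadow edge by at most $2\sqrt\alpha\,M/e$ at any inclination, and the constant is optimal. For $\alpha\le3$ the largest shift for Sgr A* lies between $6.42$ and $6.46~\mu$as, about 2.5 times the value reported earlier.
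\end{abstract}

\maketitle

\section{Introduction}

The uniqueness theorems of general relativity single out the Kerr metric \cite{Kerr} as the exterior of an isolated rotating black hole in vacuum \cite{Unique}. Surrounding matter removes this restriction. Using gravitational decoupling (GD), Ovalle \textit{et al.} \cite{Ovalle} constructed a static hairy black hole whose source obeys the strong energy condition (SEC), and Contreras \textit{et al.} \cite{Contreras} gave its rotating version. These hairy Kerr black holes belong to the G\"urses--G\"ursey class \cite{GG}, in which the Kerr mass is replaced by a function $m(r)$.

Light that winds around a black hole is a natural probe of such hair. In the strong deflection limit (SDL), the relativistic images are described by a critical impact parameter $u_m$ and two coefficients $\bar a$, $\bar b$ \cite{Bozza02,Bozza03,BM}. These are known analytically for Kerr and Kerr--Newman black holes \cite{Iyer,Hsieh}. Islam and Ghosh \cite{IG} computed them numerically for equatorial rays in the hairy Kerr metric. On their parameter grid, with $\alpha=2,3$, the hair lowers the deflection angle, $u_m$ and the delay between consecutive images, and it raises $\bar a$. The limiting image position moves by at most $2.6~\mu$as for Sgr A*. Shadows and disk images of the same metric were studied in Refs.~\cite{Afrin,Disk}.

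More recent work has sought statements that do not depend on the hair profile. Igata \cite{Igata} expressed $\bar a$ through local quantities at the photon orbit. Energy conditions bound the shadow and photon ring observables of static black holes \cite{Vert,Walia}. For rotating G\"urses--G\"ursey metrics with a constant equation-of-state parameter, Lee and Gwak \cite{LG} bounded the radii and Lyapunov exponents of the equatorial photon orbits. At general inclination, the critical parameters are known for integrable metrics \cite{Salehi}, and their departure from Kerr has been computed to first order \cite{Yan}. The SDL has been extended to extremal horizons \cite{Feleppa}, and it can separate some metrics whose shadows coincide \cite{Hsiao}. These general results concern bound photon orbits and their immediate neighborhood. The deflection of an actual ray is an integral over its whole path, and its sign of change is harder to determine. In particular, the hair weakens both the attraction and the frame dragging, and for retrograde light the two effects compete.

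This paper resolves that competition with a sum-of-squares identity, Eq.~(\ref{sos}). It leads to an exact comparison with Kerr for every mass function of nonnegative density (Theorem~\ref{thm1}) and to monotonicity in the hair parameters (Theorem~\ref{thm2}). Since the spin of a real lens is unknown, we also derive a test that does not require it (Theorem~\ref{thm3}). Lastly, we replace the grid value $2.6~\mu$as by a bound with an optimal constant, valid at all spins and inclinations (Theorem~\ref{thm4}).

Section~\ref{sec2} recalls the metric and fixes the hypotheses. Section~\ref{sec3} treats the deflection of light, and Sec.~\ref{sec4} the observables. The results are applied to Sgr A* and M87* in Sec.~\ref{sec5} and summarized in Sec.~\ref{sec6}. We use geometrized units. A prime denotes $d/dr$, and the label $\rm K$ refers to the Kerr black hole with the same $M$ and $a$.

\section{Hairy Kerr black holes from the GD approach}\label{sec2}

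In Boyer--Lindquist coordinates the metric is
\begin{align}\label{metric}
ds^2={}&-\Big(1-\frac{2rm}{\Sigma}\Big)dt^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2-\frac{4arm}{\Sigma}\sin^2\theta\,dt\,d\phi\nonumber\\
&+\Big(r^2+a^2+\frac{2a^2rm}{\Sigma}\sin^2\theta\Big)\sin^2\theta\,d\phi^2,
\end{align}
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2f+a^2$ and $f=1-2m(r)/r$. The event horizon $r_+>0$ is the largest zero of $\Delta$, and it is nonextremal if $\Delta'(r_+)>0$. We take $m$ smooth on $r\ge r_+$, with $m\to M$ at infinity.

On the equatorial plane the source has density $m'/(4\pi r^2)$, radial pressure $-m'/(4\pi r^2)$ and tangential pressure $-m''/(8\pi r)$ \cite{GG,LG}. We use two hypotheses on $r\ge r_+$:
\begin{equation}
\text{(D)}\quad m'\ge0,\qquad\qquad \text{(S)}\quad m''\le0 .
\end{equation}
Condition (D) says that the density is nonnegative, and (S) is the SEC on the equator. A concave function with a finite limit is nondecreasing, so (S) implies (D). Since $m(r_+)=(r_+^2+a^2)/(2r_+)$, condition (D) gives
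\begin{equation}\label{mrange}
|a|\le m(r)\le M,\qquad \Delta\ge\Delta^{\rm K},\qquad r_+\le r_+^{\rm K}.
\end{equation}

The hairy Kerr black hole \cite{Contreras} has
\begin{equation}\label{hair}
m=M-\frac{\alpha r}{2}e^{-x},\qquad x=\frac rL,\qquad L=M-\frac{\ell_0}{2}>0,\qquad\alpha>0 .
\end{equation}
Here $m'=\tfrac\alpha2(x-1)e^{-x}$ and $m''=\tfrac{\alpha}{2L}(2-x)e^{-x}$. Thus (S) is equivalent to $r_+\ge2L$, the SEC restriction on the static seed \cite{Ovalle}. We call these black holes \emph{admissible}. All the cases tabulated in Ref.~\cite{IG} are admissible, because they have $\Delta(2L)<0$.

\begin{lemma}\label{concave}
An admissible hairy Kerr black hole with $\alpha\le4.9$ has $M/L\ge1+\alpha/e^2$, and $f''<0<f'$ on $r\ge r_+$.
\end{lemma}
\begin{proof}
The horizon equation gives $2M/L\ge x_+(1+\alpha e^{-x_+})$, with $x_+=r_+/L\ge2$. The right side increases with $x_+$ when $\alpha<e^2$, which proves the first claim. Then
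\[
r^3f''/L=\alpha x^3e^{-x}-4M/L\le(27e^{-3}-4e^{-2})\,\alpha-4<0,
\]
because the bracket is less than $0.81$. Finally, $f'$ decreases to zero and is therefore positive.
\end{proof}

\section{Deflection of light by rotating black holes}\label{sec3}

Null geodesics of (\ref{metric}) separate as in Kerr \cite{Carter68,Chandra}. Take unit energy, axial angular momentum $u$ and Carter constant $K\ge0$. In Mino time $\tau$,
\begin{equation}\label{geo}
\Big(\frac{dr}{d\tau}\Big)^2=P^2-K\Delta,\qquad
\Big(\frac{d\theta}{d\tau}\Big)^2=K-\Big(\frac{u}{\sin\theta}-a\sin\theta\Big)^2,\qquad P=r^2+a^2-au .
\end{equation}
The constants $(u,K)$ are fixed by the position of the ray on a distant observer's screen, independently of $m$. We call a ray \emph{scattered} if it comes from infinity and turns at a simple zero $r_0>r_+$ of $P^2-K\Delta$. Such a ray has $K>0$, and $P>0$ along its whole path.

Introduce
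\begin{equation}
w=\frac1r,\qquad y=\frac1{\sqrt K},\qquad c=(u-a)y,\qquad \sigma=\sqrt K\,\tau,\qquad p=y-acw^2 .
\end{equation}
Then $p=yw^2P>0$, and the radial equation becomes
\begin{equation}\label{U}
\Big(\frac{dw}{d\sigma}\Big)^2=U=p^2-w^2(f+a^2w^2)=y^2-(f+2acy)w^2-a^2(1-c^2)w^4 .
\end{equation}
We write
\begin{equation}\label{q}
\partial_wU=-2wq,\qquad q=f-\tfrac12rf'+2acy+2a^2(1-c^2)w^2,
\end{equation}
where $f-\tfrac12rf'=1-3mw+m'$.

For equatorial rays $K=(u-a)^2$. The reflection $\phi\to-\phi$ lets us take $c=1$, so that $y=1/(u-a)$. As in Ref.~\cite{IG}, $a>0$ then means prograde motion and $a<0$ retrograde motion. The azimuth obeys $d\phi/d\tau=u-a+aP/\Delta$, or
\begin{equation}\label{g}
\frac{d\phi}{d\sigma}=g_\phi=\frac{f+ay}{f+a^2w^2}=1+\frac{aw^2p}{p^2-U}.
\end{equation}

With $w_0=1/r_0$, define
\begin{equation}\label{I}
I(w_1)=\int_{w_1}^{w_0}\frac{g\,dw}{\sqrt U}.
\end{equation}
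We need two weights. For $g=1$ and any inclination, $2I(0)$ is the total duration of the ray in $\sigma$. For $g=g_\phi$ and an equatorial ray, the exact deflection angle is $\alpha_D=2I(0)-\pi$.

If $q>0$ along an equatorial ray, then $g_\phi>0$. For $a\ge0$ this follows from $p>0$. For $a<0$, $q>0$ gives $U<y^2$, hence $f+2ay>0$ and $f+ay>0$.

\subsection{Variation of the deflection angle}

The moving singular endpoint in (\ref{I}) can be handled by subtracting an exact derivative. This device is familiar from the theory of period functions (see, e.g., Ref.~\cite{Chicone}).

\begin{lemma}\label{diff}
Let $U$ and $g$ depend smoothly on $w$ and a parameter $\lambda$, with $U>0$ on $[w_1,w_0)$ and a simple zero at $w_0(\lambda)$. If smooth functions $h$ and $E$ satisfy $g\,\partial_\lambda U+h\,\partial_wU=2EU$, then
\begin{equation}
\partial_\lambda I(w_1)=\frac{h}{\sqrt U}\Big|_{w_1}+\int_{w_1}^{w_0}\frac{\partial_\lambda g+\partial_wh-E}{\sqrt U}\,dw .
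\end{equation}
\end{lemma}
\begin{proof}
By hypothesis,
\[
\partial_\lambda(g/\sqrt U)+\partial_w(h/\sqrt U)=(\partial_\lambda g+\partial_wh-E)/\sqrt U .
\]
Cut off (\ref{I}) at the point near $w_0$ where $U=\varepsilon$, and differentiate. The terms at the upper end add up to
\[
-\frac{g\,\partial_\lambda U+h\,\partial_wU}{\sqrt\varepsilon\,\partial_wU}=-\frac{2E\sqrt\varepsilon}{\partial_wU}.
\]
As $\varepsilon\to0$ this vanishes and the remaining integral converges, both locally uniformly in $\lambda$.
\end{proof}

\begin{lemma}\label{var}
Let $f$ be smooth in $w$, and $q>0$, on $[0,w_0]$.

(a) Let $m$ depend on a parameter $\lambda$, with $\dot m=\partial_\lambda m$ smooth on $[0,w_0]$, and keep $a,y,c$ fixed. Then
\begin{equation}\label{varm}
\partial_\lambda I(w_1)=\frac{gw^2\dot m}{q\sqrt U}\Big|_{w_1}+\int_{w_1}^{w_0}\Big[2wW\,\frac{\dot m}{q}+gw^2\,\partial_w\frac{\dot m}{q}\Big]\frac{dw}{\sqrt U}.
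\end{equation}
Here $W=1$ for $g=1$, while for $g=g_\phi$
\begin{equation}\label{sos}
W=g_\phi^2+\frac{a^2U}{(f+a^2w^2)^2}>0 .
\end{equation}

(b) For equatorial rays in a fixed metric,
\begin{equation}\label{vary}
\frac{\partial\alpha_D}{\partial y}=\frac1y\int_0^{w_0}\partial_w\Big(\frac{f'}{q}\Big)\frac{dw}{\sqrt U}.
\end{equation}
\end{lemma}
\begin{proof}
(a) We have $\partial_\lambda U=2\dot mw^3$, so Lemma~\ref{diff} applies with $h=gw^2\dot m/q$ and $E=0$. By the last form in (\ref{g}), either weight depends on $m$ only through $U$. Regard $G=w^2g$ as a function of the independent variables $(w,U)$, with partial derivatives $G_w$ and $G_U$. Then
\[
\partial_\lambda g=2\dot m\,wG_U,\qquad
\partial_wh=\frac{\dot m}{q}\,(G_w-2wqG_U)+G\,\partial_w\frac{\dot m}{q}.
\]
The terms in $G_U$ cancel in the sum. This gives (\ref{varm}) with $W=\partial G/\partial(w^2)$ at fixed $U$. For $g=g_\phi$ we have $G=w^2+aw^4p/(p^2-U)$ and $dp/d(w^2)=-a$, so
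\[
W=1+\frac{2aw^2p}{p^2-U}+\frac{a^2w^4(p^2+U)}{(p^2-U)^2}=g_\phi^2+\frac{a^2w^4U}{(p^2-U)^2}.
\]
By (\ref{U}), this is (\ref{sos}).

(b) Now $\partial_yU=2p$. Choose
\[
h=\frac{w(f+2ay)}{yq}=\frac wy+\frac{f'}{2yq}.
\]
Equations (\ref{U}) and (\ref{g}) give $h\,\partial_wU=-2y+2U/y$ and $g_\phi\,p=y+aU/(f+a^2w^2)$. Hence
\[
E=\frac1y+\frac{a}{f+a^2w^2}=\frac1y+\partial_yg_\phi .
\]
Since $h(0)=0$, Lemma~\ref{diff} yields (\ref{vary}).
\end{proof}

The positivity in (\ref{sos}) holds for either sign of $a$, which is what controls retrograde light. As a check, evaluate (\ref{varm}) at $m=0$, $\dot m=1$. It gives $\alpha_D=4M/(u+a)+O(M^2)$, the known weak field result to all orders in the spin.

\subsection{Comparison with the Kerr black hole}

\begin{lemma}\label{kerr}
In a Kerr metric of mass $\mu\ge|a|$, the function $q$ is positive and nonincreasing on $[0,w_0]$ for every scattered ray, at any inclination.
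\end{lemma}
\begin{proof}
The turning point is simple, so $q(w_0)>0$. Since $\partial_wq=-3\mu+4a^2(1-c^2)w$, it suffices to show that $4a^2(1-c^2)\le3\mu r_0$. This is clear if $r_0\ge2\mu$.

Let $\mu<r_0<2\mu$. The function $P-\sqrt{K\Delta}$ vanishes at $r_0$ and is positive beyond it, so its derivative at $r_0$ is nonnegative. As $\sqrt\Delta\le r_0-\mu$, this gives $2r_0\ge\sqrt K$. The equation $P=\sqrt{K\Delta}$ then yields
\[
ac=\frac{r_0^2}{\sqrt K}-\sqrt\Delta\ge\mu-\frac{r_0}2>0 .
\]
Therefore $4a^2(1-c^2)\le4\mu^2-(2\mu-r_0)^2=r_0(4\mu-r_0)\le3\mu r_0$.
\end{proof}

\begin{theorem}\label{thm1}
Let the black hole (\ref{metric}) satisfy (D). Consider any ray scattered by the Kerr black hole of the same $M$ and $a$. The ray with the same screen position is scattered by (\ref{metric}), and for either weight
\begin{equation}\label{main}
I^{\rm K}(0)-I(0)=\int_{r_0}^\infty\mathcal K(r)\,m'(r)\,dr,\qquad \mathcal K>0 .
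\end{equation}
The kernel $\mathcal K(r)$ is the right side of (\ref{varm}), evaluated with $\dot m=1$ and $w_1=1/r$ in the Kerr metric of constant mass $m(r)$. Consequently:

(i) Prograde and retrograde equatorial rays satisfy $\alpha_D(u)\le\alpha_D^{\rm K}(u)$. Equality holds if and only if $m\equiv M$ on $r\ge r_0$.

(ii) At any inclination, with $\sigma$ measured from the observer at infinity, the ray lasts no longer than the Kerr ray. Along its whole length, $\theta(\sigma)=\theta^{\rm K}(\sigma)$ and $r(\sigma)\ge r^{\rm K}(\sigma)$.
\end{theorem}
\begin{proof}
Write $U(w;\mu)$, $q(w;\mu)$ and $I(w;\mu)$ for the quantities of the Kerr metric with mass $\mu\in[m(r_+),M]$ and the given $a,y,c$. On $[0,w_0^{\rm K}]$, Lemma~\ref{kerr} gives $q(w;\mu)\ge q(w;M)>0$. Also $U(w_0^{\rm K};\mu)\le0$. So each of these metrics scatters the ray, with a turning point in $(0,w_0^{\rm K}]$, which lies outside its horizon. The same holds for (\ref{metric}), because $U=U(w;m)$ and $q=q(w;m)+m'$.

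By (\ref{mrange}), Lemma~\ref{kerr} applies to each of these masses. Equation~(\ref{varm}) with $\dot m=1$ therefore gives $\partial_\mu I(w;\mu)>0$ at every point before the turning point.

Now follow the actual ray and put $F(w)=I(w;m(1/w))$ for $0<w<w_0$. This is well defined, since $U(w;m(1/w))=U(w)>0$. As $w\to0$, $F\to I^{\rm K}(0)$. As $w\to w_0$, $F\to0$, because $U\to0$ while $q(\,\cdot\,;\mu)$ stays bounded away from zero. Neither $g$ nor $U$ contains derivatives of $m$, so
\[
\frac{dF}{dw}=-\frac{g}{\sqrt U}+\mathcal K\,\frac{dm}{dw}.
\]
Integration gives (\ref{main}), and (i) follows.

For (ii), take $g=1$. The polar equation in (\ref{geo}) does not contain $m$. A level $w_1\le w_0$ is reached on the way in at $\sigma_1=\int_0^{w_1}dw/\sqrt U$, and $\sigma_1\ge\sigma_1^{\rm K}$ because $U\le U^{\rm K}$. It is reached on the way out at $2I(0)-\sigma_1\le2I^{\rm K}(0)-\sigma_1^{\rm K}$. Thus $w(\sigma)\ge w_1$ implies $w^{\rm K}(\sigma)\ge w_1$, for every $w_1$.
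\end{proof}

The theorem needs no smallness of the hair, no equation of state and no uniqueness of photon orbits. Part (ii) applies directly to a thin equatorial disk seen at any inclination. At each screen point outside the Kerr shadow, the ray crosses the disk plane at most as often as in Kerr, and its $n$th crossing occurs at a radius at least as large.

\section{Relativistic images and lensing observables}\label{sec4}

An equatorial ray turns where $r^2=(u-a)(\sqrt\Delta+a)$. The critical impact parameter is therefore given by
\begin{equation}\label{um}
y_m=\frac1{u_m-a}=\max_{r\ge r_+}\frac{\sqrt\Delta+a}{r^2}.
\end{equation}
At a nonextremal horizon $\sqrt\Delta$ has infinite slope, so the maximum is attained outside it. Let $r_m$ be the largest maximizer. There $U=q=0$ for $y=y_m$. For Kerr \cite{Chandra},
\begin{equation}\label{umK}
u_m^{\rm K}=-a+6M\cos\big[\tfrac13\arccos(-a/M)\big].
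\end{equation}

\subsection{Image positions and time delay}

Place the source and the observer far away in the equatorial plane, with the observer at distance $D_{OL}$ from the lens. The images on one side solve $\alpha_D(u)=\chi_n$, where $\chi_n=\chi_0+2\pi n>0$ and $\chi_0$ is set by the direction of the source. They appear at $\theta_n=u/D_{OL}$ and accumulate at $\theta_\infty=u_m/D_{OL}$.

\begin{theorem}\label{thm2}
For a nonextremal admissible hairy Kerr black hole with $\alpha\le4.9$, either sense of motion and every $u>u_m$,
\begin{equation}\label{signs}
\frac{\partial\alpha_D}{\partial u}<0,\qquad\frac{\partial\alpha_D}{\partial\alpha}<0,\qquad\frac{\partial\alpha_D}{\partial\ell_0}>0 .
\end{equation}
There is exactly one equatorial image of each order on each side. At fixed $M$ and $a$, its position $\theta_n$ and the delay $\Delta T_{n+1,n}$ strictly decrease with $\alpha$ and strictly increase with $\ell_0$.
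\end{theorem}
\begin{proof}
By Lemma~\ref{concave}, $q'=\tfrac12(f'-rf'')>0$, so $q$ strictly decreases with $w$. For $u>u_m$, Eq.~(\ref{um}) shows that $U$ takes negative values outside the horizon. Since $\partial_wU=-2wq$ can change sign only from negative to positive, the first zero of $U$ is simple and $q>0$ on $[0,w_0]$.

Both $f'$ and $1/q$ are positive and increase with $w$. Equation~(\ref{vary}) gives $\partial_y\alpha_D>0$, which is the first inequality.

The functions
\[
-\partial_\alpha m=\tfrac12re^{-r/L},\qquad-\partial_Lm=\frac{\alpha r^2}{2L^2}e^{-r/L}
\]
are smooth in $w$ up to $w=0$. They are positive and nonincreasing in $r$ for $r\ge2L$. In both cases $-\dot m/q$ is positive and increases with $w$, so (\ref{varm}) is negative. Since $L=M-\ell_0/2$, this proves (\ref{signs}).

As $u\to\infty$, $\alpha_D\to0$. As $u\downarrow u_m$ the turning point becomes a double zero, and $\alpha_D\to\infty$. Hence $\alpha_D(u)=\chi$ has exactly one solution $u(\chi)$ for each $\chi>0$. By (\ref{signs}), it decreases with $\alpha$ and increases with $\ell_0$.

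Between fixed radii, the elapsed time $T$ and azimuth $\Phi$ satisfy $T-u\Phi=\mathcal A(u)$, where $\mathcal A$ is the radial action and $d\mathcal A/du=-\Phi$. Thus $dT=u\,d\Phi$, and for distant endpoints
\begin{equation}\label{delay}
\Delta T_{n+1,n}=\int_{\chi_n}^{\chi_{n+1}}u(\chi)\,d\chi .
\end{equation}
The claim about the delay follows.
\end{proof}

For large $n$, Eq.~(\ref{delay}) reduces to the SDL value $2\pi u_m$ of Bozza and Mancini \cite{BM}.

\begin{corollary}\label{cor}
If (D) holds and $|a|<M$, every equatorial image satisfies $\theta_n\le\theta_n^{\rm K}$.
\end{corollary}
\begin{proof}
Kerr has $f''<0<f'$, so the preceding proof shows that $\alpha_D^{\rm K}$ strictly decreases with $u$. For $u>u^{\rm K}(\chi_n)$, Theorem~\ref{thm1} gives $\alpha_D(u)\le\alpha_D^{\rm K}(u)<\chi_n$.
\end{proof}

\subsection{A test independent of mass, spin and distance}

In the SDL \cite{Bozza02,Bozza03},
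\begin{equation}
\alpha_D=-\bar a\log(u/u_m-1)+\bar b+o(1).
\end{equation}
Expanding $U$ to second order about its double zero gives $\bar a=g_\phi/\sqrt{\partial_w^2U/2}=g_\phi/\sqrt{rq'}$ at $r_m$. If $q'(r_m)=0$ we set $\bar a=\infty$. Define
\begin{equation}
S(\bar a)=\frac{2\bar a^2-\sqrt{1+3\bar a^2}}{1+4\bar a^2},\qquad S(\infty)=\tfrac12 ,
\end{equation}
and label prograde and retrograde quantities by $+$ and $-$.

\begin{theorem}\label{thm3}
Let the black hole (\ref{metric}) be nonextremal and satisfy (S). For either sign of $a$,
\begin{equation}\label{abound}
\bar a\ge\frac{\sqrt{u_m^2-a^2}}{u_m-2a},
\end{equation}
with equality if and only if $m\equiv M$ on $r\ge r_m$. Consequently the spin is bracketed,
\begin{equation}\label{bracket}
-u_m^-\,S(\bar a^-)\le|a|\le u_m^+\,S(\bar a^+),
\end{equation}
and
\begin{equation}\label{H}
H\equiv\theta_\infty^+\,S(\bar a^+)+\theta_\infty^-\,S(\bar a^-)\ge0 .
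\end{equation}
Moreover, $H=0$ if and only if the metric is Kerr outside the inner of the two photon orbits.
\end{theorem}
\begin{proof}
Evaluate everything at $r_m$. Put $j=ay_m$, $z_0=1+2j$ and $z=\tfrac32rf'=3(m-rm')/r$. The conditions $q=0$ and $U=0$ give
\begin{equation}
z=z_0-2m'=3y_m^2r^2>0 .
\end{equation}
Further, $rq'=z+rm''$, and $1/g_\phi=p/y_m=1-3j/z$, which is positive. Hence $\bar a^{-2}=(1-3j/z)^2(z+rm'')$. Subtracting from $(z-3j)^2/z$ its value at $z_0$, we obtain
\begin{equation}\label{aexact}
\frac1{\bar a^2}=\frac{(1-j)^2}{1+2j}-2m'\Big(1-\frac{9j^2}{zz_0}\Big)+rm''\Big(1-\frac{3j}{z}\Big)^2 .
\end{equation}

We claim that $zz_0>9j^2$. For $a\ge0$ this follows from $z_0\ge z>3j\ge0$. For $a<0$, Eq.~(\ref{um}) requires $\sqrt\Delta>|a|$, that is, $r>2m$. Also $z_0=2m/r+z/3>2m/r$. Together with (\ref{mrange}), this gives
\[
zz_0>6y_m^2mr>12y_m^2m^2\ge12j^2 .
\]

The last two terms of (\ref{aexact}) are therefore nonpositive, and the first equals $(u_m-2a)^2/(u_m^2-a^2)$. The inequalities $z_0>0$ and $z_0>3j$ imply $u_m>0$ and $-1<a/u_m<1/2$. This proves (\ref{abound}). Equality requires $m'(r_m)=0$, which under (S) forces $m\equiv M$ on $r\ge r_m$. The converse is clear.

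The function $s\mapsto\sqrt{1-s^2}/(1-2s)$ increases from $0$ to $\infty$ on $(-1,\tfrac12)$, and its inverse is $S$. So (\ref{abound}) reads $a\le u_mS(\bar a)$. Taking $a=\pm|a|$ gives (\ref{bracket}), (\ref{H}) and the case of equality.
\end{proof}

For $a=0$, Eq.~(\ref{abound}) reduces to the known bound $\bar a\ge1$ \cite{Igata,Walia}. The factor $z+rm''$ also occurs in the Lyapunov exponent of Ref.~\cite{LG}. What Eq.~(\ref{H}) adds is the elimination of the spin and of the unobservable radius $r_m$.

Every nonextremal Kerr black hole has $H=0$, whereas every nonextremal admissible hairy Kerr black hole has $H>0$. No Kerr lens, of any mass, spin or distance, can therefore reproduce the four numbers $\theta_\infty^\pm$, $\bar a^\pm$ of a hairy one. A Kerr fit always overestimates the spin on the prograde side and underestimates it on the retrograde side. If the direction of the lens center is unknown, the limiting delays $2\pi u_m^\pm$ can replace $\theta_\infty^\pm$ in (\ref{H}).

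Equation~(\ref{aexact}) also explains the excess of $\bar a$ seen in the tables of Ref.~\cite{IG}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm2}, $\bar a>\bar a^{\rm K}$ for both senses of motion.
\end{corollary}
\begin{proof}
Let $\Psi(j)=(1-j)^2/(1+2j)$, which decreases on $(-\tfrac12,1)$. Then $(\bar a^{\rm K})^{-2}=\Psi(j^{\rm K})$. By (\ref{mrange}) and (\ref{um}), $y_m\ge y_m^{\rm K}$. For $a\ge0$ we thus have $\bar a^{-2}<\Psi(j)\le\Psi(j^{\rm K})$.

Let $a<0$ and $\mu=m(r_m)$, and let $k(\mu)$ be the value of $u_m-a$ for the Kerr metric of mass $\mu$. Since $r_m>2\mu$, Eq.~(\ref{um}) gives $y_m\le1/k(\mu)$. By (\ref{um}) and (\ref{umK}), $k$ increases with the mass, $k(|a|)=8|a|$, and $k(\mu)/\mu$ decreases. Hence
\[
|j|\le\frac18,\qquad 0\le|j|-|j^{\rm K}|\le\frac{|a|}{k(\mu)}\Big(1-\frac\mu M\Big)\le\frac{M-\mu}{8M}.
\]
As $|d\Psi/dj|\le15/2$ on $[-\tfrac18,0]$, we get $\Psi(j)-\Psi(j^{\rm K})<(M-\mu)/M$.

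At $r=3L$, Lemma~\ref{concave} gives $q=1-M/L+\tfrac52\alpha e^{-3}+2j<0$. Since $q$ increases with $r$ outside the horizon, $r_m>3L$. Therefore
\[
-rm''=\frac{(x-2)(M-\mu)}L>\frac{M-\mu}M\quad\text{at }r_m .
\]
Since $1-3j/z>1$, Eq.~(\ref{aexact}) gives $\bar a^{-2}\le\Psi(j)+rm''<\Psi(j^{\rm K})$.
\end{proof}

In the SDL, $\theta_n-\theta_\infty\sim\theta_\infty e^{(\bar b-\chi_n)/\bar a}$. So although every image moves inward, its separation from $\theta_\infty$ exceeds the Kerr value at all sufficiently high orders.

\subsection{Limiting position at arbitrary inclination}

For an observer at inclination $\theta_o$, high order images accumulate on the shadow edge. In Bardeen's screen coordinates $(X,Y)$ \cite{Bardeen}, $u=-X\sin\theta_o$ and $K=(X+a\sin\theta_o)^2+Y^2$. Use polar coordinates $(\varrho,\psi)$ centered at $(-a\sin\theta_o,0)$, a point that does not depend on $m$, so that
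\[
K=\varrho^2,\qquad P=r^2+a^2\cos^2\theta_o-a\varrho\sin\theta_o\cos\psi .
\]
A ray reaches the horizon exactly when $P>\varrho\sqrt\Delta$ for all $r>r_+$. The edge is therefore
\begin{equation}\label{edge}
\varrho(\psi)=\inf_{r>r_+,\ B(r)>0}\frac{r^2+a^2\cos^2\theta_o}{B(r)},\qquad B=\sqrt\Delta+a\sin\theta_o\cos\psi .
\end{equation}
For $\theta_o=\pi/2$ and $\psi=0$ this equals $u_m-a$. It is immediate that $\varrho\le\varrho^{\rm K}$ whenever $m\le M$. The next theorem limits the size of the difference.

\begin{theorem}\label{thm4}
Suppose that $Z=2r(M-m)$ is nonnegative and nonincreasing on $r\ge r_+$. Then, for all $\theta_o$ and $\psi$,
\begin{equation}\label{shift1}
\varrho^{\rm K}(\psi)-\varrho(\psi)\le2\,(r_+^{\rm K}-r_+).
\end{equation}
For every admissible hairy Kerr black hole,
\begin{equation}\label{shift2}
0\le\varrho^{\rm K}(\psi)-\varrho(\psi)\le\frac{2}{e}\sqrt\alpha\,M .
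\end{equation}
Neither the constant $2$ nor the constant $2/e$ can be lowered.
\end{theorem}
\begin{proof}
We have $\Delta=\Delta^{\rm K}+Z$. The inequalities $\Delta'(r_+)\ge0$ and $Z'\le0$ give $d\equiv r_+-M\ge0$. Put $\delta=r_+^{\rm K}-r_+\ge0$. Then
\begin{equation}\label{dd}
\Delta^{\rm K}=(r-M)^2-(d+\delta)^2,\qquad Z(r_+)=\delta(\delta+2d),\qquad d+\delta\le M .
\end{equation}
Since $Z$ is nonincreasing, $\Delta\le D\equiv(r-M)^2-d^2$ on $r\ge r_+$.

Take any $r$ allowed in (\ref{edge}), let $v$ be the quotient there, and set $\tilde r=r+\sqrt2\,\delta>r_+^{\rm K}$. Because $\sqrt2\,(r-M)\ge\sqrt D+d$,
\[
\Delta^{\rm K}(\tilde r)=D+\delta^2+2\delta\big[\sqrt2\,(r-M)-d\big]\ge(\sqrt D+\delta)^2 .
\]
Thus $B^{\rm K}(\tilde r)\ge B(r)+\delta$. Moreover $v+2B\ge2\sqrt{2vB}\ge2\sqrt2\,r$, so
\[
(v+2\delta)(B+\delta)\ge vB+2\sqrt2\,r\delta+2\delta^2=\tilde r^2+a^2\cos^2\theta_o .
\]
Hence $\varrho^{\rm K}\le v+2\delta$. Taking the infimum over $r$ proves (\ref{shift1}).

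For the hair (\ref{hair}), $Z=\alpha r^2e^{-r/L}$ is nonincreasing on $r\ge2L$. With $\eta=\sqrt\alpha/e$, admissibility gives $Z(r_+)\le\eta^2(M+d)^2$. Suppose that $\delta>\eta M$. Then (\ref{dd}) forces $\eta<1$ and $d<(1-\eta)M$, so $\eta(2M+d)\le\eta(3-\eta)M\le2M$. It follows that
\[
Z(r_+)>\eta^2M^2+2\eta Md\ge\eta^2(M+d)^2,
\]
a contradiction. So $\delta\le\eta M$, which proves (\ref{shift2}).

For optimality, let $\eta<1$ and choose
\begin{equation}\label{example}
\ell_0=M,\qquad a=M\sqrt{1-\eta^2}.
\end{equation}
Then $\Delta(M)=0$, and with $\xi=r/M-1$,
\[
\Delta'=2M\xi\,\big[1-\eta^2(1+\xi)e^{-2\xi}\big]>0\qquad(\xi>0).
\]
So $r_+=M=2L$, and the black hole is admissible. Take $\theta_o=\pi/2$ and $\psi=0$. Letting $r\downarrow r_+$ in (\ref{edge}) gives $\varrho\le M^2/a$. By (\ref{umK}),
\begin{equation}\label{lower}
\varrho^{\rm K}-\varrho\ge6M\cos\big[\tfrac13\arccos(-a/M)\big]-2a-\frac{M^2}a .
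\end{equation}
For $\alpha=e^2/2$ we have $a=M/\sqrt2$, and the right side is $\sqrt2\,M=2\eta M=2\delta$. Both bounds are attained.
\end{proof}

The example (\ref{example}) is extremal. A slightly smaller $a$ gives a nonextremal admissible black hole with $r_+$ close to $M$, so the right side of (\ref{lower}) is also approached by nonextremal ones.

\section{Gravitational lensing by Sgr A* and M87*}\label{sec5}

To compare with Ref.~\cite{IG} we adopt its angular scales, $M/D_{OL}=5.067~\mu$as for Sgr A* and $3.807~\mu$as for M87*, and its range $\alpha\le3$.

Equation~(\ref{shift2}) bounds the displacement of the limiting image position by $2\sqrt3\,M/e\simeq1.2744M$. For $\alpha=3$, the example (\ref{example}) has $a\simeq0.7707M$, and the right side of (\ref{lower}) is $1.2679M$. The supremum over all admissible $(a,\ell_0,\alpha\le3)$, all inclinations and all position angles is thus fixed to about half a percent:
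\begin{align}
6.42~\mu{\rm as}&<\sup\delta\theta_\infty<6.46~\mu{\rm as}\qquad\text{(Sgr A*)},\\
4.82~\mu{\rm as}&<\sup\delta\theta_\infty<4.86~\mu{\rm as}\qquad\text{(M87*)}.
\end{align}
The values $2.6$ and $1.96~\mu$as of Ref.~\cite{IG} are the largest on its grid, which stops at $|a|=0.4M$. They do not bound the family. The lower ends above refer to an edge-on observer, while the upper ends hold for every observer.

The published tables also illustrate Theorem~\ref{thm3}. In units $2M=1$ and for $|a|=0.2$, Ref.~\cite{IG} lists the coefficients in the middle four columns below. The last two columns are the ends of the bracket (\ref{bracket}).
\begin{center}
\begin{tabular}{lcccccc}
\hline\hline
 & $\bar a^+$ & $u_m^+$ & $\bar a^-$ & $u_m^-$ & $-u_m^-S(\bar a^-)$ & $u_m^+S(\bar a^+)$\\
\hline
Kerr & 1.22095 & 2.16856 & 0.879625 & 2.97879 & 0.200 & 0.200\\
$\alpha=3$, $\ell_0=0.4$ & 1.82412 & 1.91206 & 0.973276 & 2.92713 & 0.040 & 0.446\\
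\hline\hline
\end{tabular}
\end{center}
For Kerr, both sides return the true spin. For the hairy black hole they differ by a factor of eleven, and $H\simeq4.1~\mu$as for Sgr A*. Measuring $\bar a^\pm$ requires resolving successive relativistic images, which present instruments cannot do.

\section{Conclusions}\label{sec6}

Among G\"urses--G\"ursey black holes of given mass and spin with nonnegative density, Kerr gives the largest equatorial deflection, in both senses of motion and at every impact parameter that it scatters. The deficit is the positive integral (\ref{main}), and the same identity orders entire light rays at arbitrary inclination. For the exponential hair, the trends in deflection, image position and same-side time delay found numerically in Ref.~\cite{IG} hold exactly and for images of every order.

The quantity $H$ in (\ref{H}) detects hair obeying the equatorial SEC without knowledge of the mass, spin or distance. The shift of the shadow edge is at most $2\sqrt\alpha\,M/e$ for all admissible hairy Kerr black holes, and it reaches about $6.4~\mu$as for Sgr A* when $\alpha=3$.

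All of these results are confined to the metrics (\ref{metric}). Theorem~\ref{thm2} and the inequality $\bar a>\bar a^{\rm K}$ are proved only for $\alpha\le4.9$. We have not proved the monotonic dependence of $\bar a$, $\bar b$ and the first image separation $s$ on the hair parameters that the tables of Ref.~\cite{IG} suggest, nor have we compared the azimuthal deflection of inclined rays. These questions, and the extension to hair that destroys separability, are left open.

\end{document}
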